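\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{xspace}
\usepackage{hyperref}
\usepackage{times}

\newcommand{\mpd}{\textsc{Mutual Planar Duality}\xspace}
\newcommand{\threepart}{\textsc{3-Partition}\xspace}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Testing Mutual Duality of Planar Graphs by Parity Checks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \mpd is the problem of deciding whether one planar graph has an
  embedding whose dual is isomorphic to another.  Angelini, Bl\"asius
  and Rutter proved that it is NP-complete, even for simple graphs,
  and that it is solvable in linear time for biconnected graphs.  We
  give a shorter proof of this result.

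  Their algorithm is justified by following how the SPQR-tree of the
  dual changes with the embedding.  We work instead with the cycle
  space of the dual, which does not change at all.  We write this
  space as a planar system of parity and equality checks.  The system
  determines the space because it is a set of equations for it, and
  the space determines the system by two short vertex counts.  Dual
  SPQR-trees, their operations and their isomorphisms are not needed,
  and neither is any description of the set of all embeddings.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

An embedding of a planar graph $G$ in the sphere defines a \emph{dual}
graph $G^\star$.  Its vertices are the faces, and each edge of $G$
reappears as an edge joining the faces on its two sides.  We give
corresponding edges the same name, so that $E(G^\star)=E(G)$.
Different embeddings can have non-isomorphic duals.  In \mpd we are
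given planar graphs $G_1$ and $G_2$ and must decide whether some dual
of $G_1$ is isomorphic to $G_2$.  The case $G_1=G_2$ is called
\textsc{Graph Self-Duality}.

The problem is due to Angelini, Bl\"asius and Rutter~\cite{abr}.
Their main result is that it is NP-complete, even for simple graphs,
but solvable in linear time for biconnected graphs
\cite[Theorems~1 and~7]{abr}.  Most of their work goes into the
algorithm.  They dualize an SPQR-tree with oriented virtual edges, and
translate changes of embedding into two operations on the dual tree,
reversal and restacking.  They show that these operations can reverse
a single virtual edge, and that their effect is captured by a suitable
notion of tree isomorphism.  Finally, they encode the tree as a planar
graph and lift isomorphisms of the encodings back to the trees.

We prove both parts of the result.  Our algorithm has the same outline
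as theirs: decompose, encode as a planar graph, and test isomorphism.
What becomes simpler is the reason why this works.  We read our
encoding $K(G)$ as a \emph{system of linear equations for the cycle
  space} of $G$.  An isomorphism of two such systems matches their
solutions, so it never has to be lifted to a tree or realized by a
sequence of operations.  Conversely, counting vertices shows that
graphs with the same cycle space have the same system.  Neither
direction involves an embedding or an orientation.  The link to duals
is a single application of Euler's formula.

Besides textbook facts, we use three tools, all of which are also
needed in~\cite{abr}: linear-time planar embedding~\cite{cnao}, the
decomposition into triconnected components
(Theorem~\ref{thm:decomposition}), and linear-time isomorphism testing
for planar graphs~\cite{hw}.  Three other tools of~\cite{abr} are no
longer used: the representation of all embeddings by the SPQR-tree,
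the uniqueness of the embedding of a triconnected graph, and the
invariance of triconnectivity under duality.

The connection between duals and cycle spaces, or equivalently graphic
matroids, goes back to Whitney~\cite{w-nspg,w-2iso}.  Rao and
Sarma~\cite{rs} test isomorphism of planar graphic matroids in
polynomial time, by repeatedly recoloring the triconnected components
with the help of graph isomorphism queries.  As far as we recall, the
later published version of~\cite{abr} points out that this is relevant
to \mpd; our references are to the arXiv version.  The graph $K(G)$ is
a variant of the skeleton graph of~\cite{abr} that needs no tags.
Describing a binary space by a graph of checks with hidden variables
is an idea from coding theory~\cite{tanner,forney}.
Lemmas~\ref{lem:rigid} and~\ref{lem:dual} are classical results of
Whitney~\cite{w-cgcg,w-nspg}, and we prove them by arguments of
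Edmonds; see \cite[Lemma~5.3.2]{oxley} and~\cite{edmonds}.
Lemma~\ref{lem:split} is an easy case of the analysis of separations
behind Whitney's 2-isomorphism theorem~\cite{truemper,wagner}, and
Lemma~\ref{lem:invariant} could also be derived from the matroid
decomposition of Cunningham and Edmonds~\cite{ce}.  We use neither of
these two theorems, and no result of~\cite{abr}.

\paragraph{Outline.}
Section~\ref{sec:complexity} proves NP-completeness.
Section~\ref{sec:prelim} recalls cycle spaces and decomposition trees.
In Section~\ref{sec:representation} we define $K(G)$ and show that it
carries the same information as the cycle space.
Section~\ref{sec:solving} derives the algorithm.

\section{Complexity}
\label{sec:complexity}

We use the reduction of~\cite{abr}, but build the simple graphs at
once instead of first passing through loops and bridges.  The input of
\threepart consists of positive integers $B$ and $a_1,\dots,a_{3m}$
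with $B/4<a_i<B/2$ and $\sum_i a_i=mB$.  One has to split the $a_i$
into $m$ classes of sum $B$; such classes are necessarily triples.
This is NP-hard even with the numbers in unary~\cite{gj}, and we may
assume $m\ge4$.  Recall that a connected plane graph and its dual have
the same blocks, viewed as edge sets~\cite{w-nspg}.

\begin{theorem}
  \label{thm:hard}
  \mpd is NP-complete, and it remains so for simple graphs.
\end{theorem}
\begin{proof}
  An embedding together with an isomorphism is a certificate, so the
  problem is in NP.

  Let $W$ be a wheel with hub $u$ and $m$ spokes.  To obtain $G_1$,
  attach at $u$, for each $i$, a chain $T_i$ of $a_i$ copies of $K_4$.
  The chain has vertices $u=x_0,x_1,\dots,x_{a_i}$, and its $j$-th
  copy consists of $x_{j-1}$, $x_j$ and two vertices of its own.  To
  obtain $G_2$, take a wheel with $m$ spokes and attach $B$ copies of
  $K_4$ at each rim vertex.  Both graphs are simple, planar and of
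  polynomial size.

  Given a partition, assign its classes to the $m$ triangular faces of
  $W$.  Draw the chains of each class in the assigned face $f$, with
  no copy of $K_4$ inside another.  The three inner faces of a copy
  are adjacent to each other and to what remains of $f$.  So each copy
  becomes a $K_4$ attached at $f$ in the dual, and the dual is $G_2$.

  Conversely, let some dual $G_1^\star$ be isomorphic to $G_2$.  Since
  $T_i-u$ is connected, each chain lies in one face of $W$.  Let $b_f$
  be the sum of the $a_i$ whose chains lie in the face $f$.  Deleting
  $E(W)$ from $G_1^\star$ leaves one component for each face $f$ of
  $W$, and this component has $6b_f$ edges.  Now $E(W)$ is the only
  block of $G_1$, hence of $G_1^\star$, with more than six edges.  The
  isomorphism therefore maps it to the wheel of $G_2$.  Deleting the
  edges of that wheel leaves an isolated vertex and $m$ components
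  with $6B$ edges each.  Thus $m$ faces have $b_f=B$, which gives the
  partition.
\end{proof}

\section{Cycle Spaces and Decomposition Trees}
\label{sec:prelim}

Graphs may have parallel edges but have no isolated vertices.  A graph
with at least two edges is \emph{biconnected} if it is connected and
has no loop and no cutvertex; equivalently, any two edges lie on a
common cycle.  A graph is \emph{triconnected} if it is simple, has at
least four vertices, and stays connected when at most two vertices are
deleted.  A \emph{bond} consists of two vertices joined by parallel
edges.  We write $G[F]$ for the subgraph formed by the edge set $F$,
and $\delta_G(v)$ for the \emph{star} of $v$, the set of edges at $v$.

The \emph{cycle space} $Z(G)$ is the $\mathbb F_2$-vector space of all
edge sets that have even degree at every vertex.  We need the
following textbook facts \cite[Sections~1.9 and~4.6]{diestel}.  The
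minimal nonempty members of $Z(G)$ are the cycles.  If $G$ has $c$
components, then $\dim Z(G)=|E(G)|-|V(G)|+c$.  The orthogonal
complement $Z(G)^\perp$ consists of the cuts of $G$, and
$Z(G^\star)=Z(G)^\perp$ for a connected plane graph.  Note also that
every star of a biconnected graph $G$ is a minimal nonempty cut,
because $G-v$ is connected.

We call $G$ and $H$ \emph{equivalent}, written $G\equiv H$, if they
have the same edge set and $Z(G)=Z(H)$.  They then have the same
cycles and the same cuts, and $G[F]\equiv H[F]$ for every edge set
$F$.  Hence:
\begin{enumerate}
\item[(a)] If $G[F]$ is connected with $n$ vertices and $H[F]$ has $c$
  components, then $H[F]$ has $n-1+c$ vertices.
\item[(b)] If $G[F]$ is biconnected, then $H[F]$ is biconnected and
  has the same number of vertices.
\end{enumerate}

Let $A$ and $B$ be disjoint biconnected graphs, except that each has
an edge named $e$.  A \emph{2-sum} of $A$ and $B$ at $e$ is formed by
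identifying the ends of $e$ in $A$ with those in $B$, in either of the
two ways, and deleting both copies of $e$.  It is again biconnected.

A \emph{decomposition tree} of $G$ is a tree whose nodes carry
biconnected graphs, the \emph{skeletons}.  Adjacent skeletons share
one edge name, a \emph{virtual} edge, and all other names are
distinct.  We require that $G$ arises by forming a 2-sum at every
virtual edge.  The remaining edges are thus those of $G$, and we call
them \emph{real}.  The tree is \emph{canonical} if every skeleton has
at least three edges and is a cycle, a bond or triconnected, and if no
two cycles and no two bonds are adjacent.  This is the
SPQR-tree~\cite{dt} without its Q-nodes.

\begin{theorem}[\cite{tutte,ht,ce,gm}]
  \label{thm:decomposition}
  A biconnected graph with at least three edges has exactly one
  canonical decomposition tree, up to the names of nodes, skeleton
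  vertices and virtual edges.  The skeletons are minors of the graph.
  They have linear total size, and the tree can be computed in linear
  time.
\end{theorem}

See~\cite{bp} for a recent alternative to the algorithm
of~\cite{ht,gm}.

\section{Succinct Representation of the Cycle Space}
\label{sec:representation}

In this section $G$ and $H$ are biconnected graphs with at least three
edges.  The \emph{check graph} $K(G)$ is a simple bipartite graph
defined from the canonical decomposition tree of $G$.  On one side it
has a \emph{variable} for each real edge and for each virtual edge;
the two copies of a virtual edge give a single variable.  On the other
side it has two kinds of \emph{checks}.
\begin{itemize}
\item A skeleton that is a cycle gives one \emph{equality check},
  adjacent to all edges of that skeleton.
\item Any other skeleton gives one \emph{parity check} for each of its
  vertices, adjacent to the edges at that vertex in that skeleton.
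\end{itemize}
A set of variables is a \emph{solution} if it contains all or none of
the neighbors of each equality check, and an even number of the
neighbors of each parity check.  In other words, it meets every
skeleton in a member of the cycle space of that skeleton.  For
example, a triangle $a,c,d$ with an edge $b$ parallel to $a$ splits
into a bond $\{a,b,e\}$ and a cycle $\{e,c,d\}$.  The checks say that
$a+b+e=0$ and $e=c=d$.

Each cycle contributes a tree to $K(G)$, and each other skeleton
contributes a copy of itself with all edges subdivided.  These pieces
are glued at single vertices in the pattern of a tree, so every cycle
of $K(G)$ stays within one piece.  Consequently, $K(G)$ is connected,
its bridges are exactly the edges at equality checks, and it is planar
if $G$ is planar.  By Theorem~\ref{thm:decomposition} it can be built
in linear time.

\begin{lemma}
  \label{lem:complete}
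  If $K(G)$ and $K(H)$ are isomorphic, then $G\equiv H$ after renaming
  the edges of $H$.
\end{lemma}
\begin{proof}
  We first show that
  \begin{equation}
    \label{eq:solutions}
    Z(G)=\{\,S\cap E(G) : S \text{ is a solution of } K(G)\,\}.
  \end{equation}
  Consider a 2-sum of $A$ and $B$ at an edge $e$ with ends $s,t$.  An
  edge set $F$ lies in its cycle space if and only if $F\cap E(A)$ and
  $F\cap E(B)$ have the same set of odd-degree vertices.  Such a
  common set has even size and is contained in $\{s,t\}$, so it is
  $\emptyset$ or $\{s,t\}$.  The condition therefore says that $F$ or
  $F\cup\{e\}$ meets $A$ in a member of $Z(A)$ and $B$ in a member of
  $Z(B)$.  Induction on the number of virtual edges
  gives~\eqref{eq:solutions}.

  Next, the role of each vertex can be read off the unlabeled graph
  $K(G)$.  Checks have degree at least~3.  So do virtual edges, as no
  two cycles are adjacent.  Hence the real edges are exactly the
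  vertices of degree at most~2.  Since $K(G)$ is connected and
  bipartite, this tells us which side holds the variables.  The
  equality checks are the checks incident to a bridge.  An isomorphism
  of check graphs thus maps real edges to real edges and solutions to
  solutions.  By~\eqref{eq:solutions}, it maps $Z(G)$ onto $Z(H)$.
\end{proof}

For the converse we treat a single skeleton and a single 2-sum.  In
both cases it suffices to count vertices.

\begin{lemma}
  \label{lem:rigid}
  Let $G\equiv H$.  If $G$ is a cycle, then so is $H$.  If $G$ is a
  bond or triconnected, then $H=G$ up to the names of the vertices.
\end{lemma}
\begin{proof}
  The graphs have the same cycles and, by~(b), the same number of
  vertices.  This settles cycles and bonds.  Let $G$ be triconnected
  and $v\in V(G)$.  As $G-v$ is biconnected, (b) shows that its edges
  cover all vertices of $H$ but one, say $v'$.  Then
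  $\delta_H(v')\subseteq\delta_G(v)$.  The left side is a nonempty cut
  of $H$, hence of $G$, and the right side is a minimal one.  So they
  are equal.  Distinct vertices of $G$ have distinct stars, and
  therefore $v\mapsto v'$ is a bijection that preserves all stars.
\end{proof}

\begin{lemma}
  \label{lem:split}
  Let $G$ be a 2-sum of $A$ and $B$ at $e$, where $A-e$ is
  biconnected.  Then every $H\equiv G$ is a 2-sum at $e$ of graphs
  $A'\equiv A$ and $B'\equiv B$.
\end{lemma}
\begin{proof}
  Put $X=E(A)\setminus\{e\}$ and $Y=E(B)\setminus\{e\}$, and let
  $H[Y]$ have $c$ components.  By~(a) and~(b), the graphs $H[X]$,
  $H[Y]$ and $H$ have
  \[
    |V(A)|,\qquad |V(B)|-1+c \qquad\text{and}\qquad |V(A)|+|V(B)|-2
  \]
  vertices, respectively.  So $H[X]$ and $H[Y]$ share exactly $c+1$
  vertices.  As $H$ is biconnected, each component of $H[Y]$ contains
  at least two of them.  Thus $2c\le c+1$, so $c=1$ and there are
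  exactly two shared vertices $s',t'$.  Let $A'$ and $B'$ be $H[X]$
  and $H[Y]$, each with a new edge $e$ joining $s'$ and $t'$.

  Choose paths $P\subseteq X$ and $Q\subseteq Y$ in $G$ between the
  ends of $e$.  Then $P\cup Q$ is a cycle of $G$, hence of $H$.  In
  $H$ it can pass between $X$ and $Y$ only at $s'$ and $t'$, so $P$
  and $Q$ are $s'$--$t'$ paths there.  Thus $P\cup\{e\}$ is a cycle of
  both $A$ and $A'$.  Together with $Z(G[X])=Z(H[X])$ it spans both
  $Z(A)$ and $Z(A')$, so $A'\equiv A$.  Using $Q$ in the same way
  gives $B'\equiv B$.
\end{proof}

\begin{lemma}
  \label{lem:invariant}
  If $G\equiv H$, then $K(G)$ and $K(H)$ are isomorphic.
\end{lemma}
\begin{proof}
  Let $\T$ be the canonical decomposition tree of $G$.  We claim that
  replacing each skeleton of $\T$ by a suitable equivalent graph gives
  a decomposition tree of $H$.  We use induction on the number of
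  nodes, the case of one node being trivial.  Otherwise, cut $\T$ at a
  virtual edge $e$.  The two subtrees are canonical trees of graphs
  $A$ and $B$, and $G$ is a 2-sum of these.  One of the two skeletons
  containing $e$ is not a cycle, say the one on the side of $A$.  This
  skeleton stays biconnected when $e$ is deleted.  Since $A-e$ arises
  from it by 2-sums, $A-e$ is biconnected too.  Now apply
  Lemma~\ref{lem:split}, and then the induction hypothesis to
  $A\equiv A'$ and $B\equiv B'$.  This proves the claim.

  By Lemma~\ref{lem:rigid}, the replacement turns each cycle into a
  cycle on the same edges and leaves all other skeletons unchanged.
  So the new tree is canonical, and by
  Theorem~\ref{thm:decomposition} it is the one that defines $K(H)$.
  A check graph depends on a cycle only through its edge set, and the
  lemma follows.
\end{proof}

\section{Solving \mpd for Biconnected Graphs}
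\label{sec:solving}

It remains to see that the cycle space decides which graphs are duals.

\begin{lemma}
  \label{lem:dual}
  Let $G$ and $H$ be biconnected graphs with the same edge set $E$.
  Then $H$ is the dual of some embedding of $G$ if and only if
  $Z(H)=Z(G)^\perp$.
\end{lemma}
\begin{proof}
  Necessity was recalled in Section~\ref{sec:prelim}.  Suppose that
  $Z(H)=Z(G)^\perp$.  The dimensions of $Z(G)$ and $Z(H)$ add up to
  $|E|$, which gives $|V(G)|-|E|+|V(H)|=2$.  Moreover, $Z(G)$ is the
  set of cuts of $H$.  So each star of $H$ is a minimal nonempty
  member of $Z(G)$, that is, a cycle of $G$.

  For each vertex of $H$, glue a disk to $G$ along this cycle.  Every
  edge then lies on exactly two disks, those of its ends in $H$.
  Hence the disks at each vertex of $G$ close up into one or more
  rings around it.  Splitting each vertex into one copy per ring gives
  a closed surface, which is connected because $H$ is.  If the
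  splitting creates $k$ additional vertices, the Euler characteristic
  of the surface is $|V(G)|+k-|E|+|V(H)|=2+k$.  A connected closed
  surface has Euler characteristic at most~2, with equality only for
  the sphere.  So $k=0$, and we have embedded $G$ in the sphere with
  dual $H$.
\end{proof}

\begin{theorem}
  \label{thm:linear}
  There is a linear-time algorithm for \mpd on biconnected planar
  graphs.
\end{theorem}
\begin{proof}
  We may assume that $G_1$ and $G_2$ have the same number of edges,
  and at least three.  Compute any embedding of $G_1$~\cite{cnao} and
  its dual $G_1^\star$, which is biconnected.  Build $K(G_1^\star)$
  and $K(G_2)$, and accept if and only if they are isomorphic.  Both
  are simple planar graphs of linear size, and Hopcroft and
  Wong~\cite{hw} decide isomorphism of such graphs in linear time.  So
  every step takes linear time.

  Since $Z(G_1^\star)=Z(G_1)^\perp$, Lemma~\ref{lem:dual} shows that
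  $G_2$ is isomorphic to a dual of $G_1$ if and only if
  $G_2\equiv G_1^\star$ after renaming edges.  By
  Lemmas~\ref{lem:complete} and~\ref{lem:invariant}, this holds if and
  only if the algorithm accepts.
\end{proof}

Two further results of~\cite{abr} follow at once.  For the first, take
$G_1=G_2$.  For the second, Lemma~\ref{lem:dual} shows that two
biconnected planar graphs have a common dual exactly when they are
equivalent after renaming edges.

\begin{corollary}
  On biconnected planar graphs, \textsc{Graph Self-Duality} is
  decidable in linear time, and having a common dual is an equivalence
  relation.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

Theorems~\ref{thm:hard} and~\ref{thm:linear} give the main result
of~\cite{abr} in full.  The call to a planar isomorphism algorithm
cannot be avoided in substance.  Indeed, by Lemmas~\ref{lem:rigid}
and~\ref{lem:dual}, triconnected planar graphs $G$ and $H$ are
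isomorphic exactly when $(G^\star,H)$ is a \textsc{Yes}-instance.

Lemmas~\ref{lem:complete} and~\ref{lem:invariant} do not use
planarity.  They reduce isomorphism of cycle spaces of arbitrary
biconnected graphs to a single graph isomorphism test, in linear time.
On the other hand, the cycle space forgets the embedding.  Our
argument therefore does not address the question of~\cite{abr} on
\textsc{Map Self-Duality} of biconnected graphs, where the isomorphism
must also preserve the embedding.

\end{document}
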